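\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[itemize]{leftmargin=20pt}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\FW}{\mathrm{FW}}
\newcommand{\wk}[1]{\|#1\|_{L^{\vec p}_{\vec w}(\R^d)\to L^{p,\infty}_w(\R^d)}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp multilinear weak-type bounds]{Sharp weighted weak-type bounds for multilinear Calder\'on-Zygmund operators}
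\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal dependence on the multilinear Muckenhoupt constant in the weighted weak-type inequality for $m$-linear Calder\'on-Zygmund operators, for all $m\geq2$ and all $\vec p\in[1,\infty]^m$ with $\frac1p=\sum_j\frac1{p_j}>0$. For $\vec p\neq(1,\ldots,1)$, the sharp bound is
\[
\wk{T}\lesssim[\vec w]_{\vec p}^{\alpha},\qquad \alpha=\max_{J\subsetneq\{1,\ldots,m\}}\frac{1+|J|}{\frac1p+\sum_{j\in J}\frac1{p_j'}},
\]
and for $\vec p=(1,\ldots,1)$ it is $[\vec w]_{\vec p}(1+\log[\vec w]_{\vec p})$. A multilinear Riesz transform attains these bounds in every dimension. We also show that the Muckenhoupt-Wheeden inequality for arbitrary weights, which is false for $m=1$, is true for all $m\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

The weighted weak-type norms of a linear Calder\'on-Zygmund operator $T$ are well understood. With weights acting as multipliers, one has
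\begin{equation}\label{eq:linear}
\|T\|_{L^p_w(\R^d)\to L^{p,\infty}_w(\R^d)}\lesssim
\begin{cases}
[w]_p^p&\text{if $1<p<\infty$,}\\
[w]_1(1+\log[w]_{\FW})&\text{if $p=1$.}
\end{cases}
\end{equation}
For the first estimate, see \cite{HLM12}. The second is due to Lerner, Ombrosi, and P\'erez \cite{LOP09} and, in this mixed form, to Hyt\"onen and P\'erez \cite{HP13}. Both are sharp; the logarithm was shown to be necessary by Lerner, Nazarov, and Ombrosi in \cite{LNO20}. Recent work on sharp weak-type bounds for other operators of one function includes \cite{BYY26,GL26,MRS26,Os26}. The purpose of this paper is to find the multilinear form of \eqref{eq:linear}.

Throughout, $m\geq2$ and $\vec p=(p_1,\ldots,p_m)\in[1,\infty]^m$, with
\[
\frac1p:=\sum_{j=1}^m\frac1{p_j}>0,\qquad p_*:=\max_jp_j,\qquad\text{and}\qquad\rho:=1-\frac1{p_*}.
\]
Given weights $\vec w=(w_1,\ldots,w_m)$, we put $w:=w_1\cdots w_m$ and write $\vec w\in A_{\vec p}$ if
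\[
[\vec w]_{\vec p}:=\sup_Q\langle w\rangle_{p,Q}\prod_{j=1}^m\langle w_j^{-1}\rangle_{p_j',Q}<\infty.
\]
Lerner, Ombrosi, P\'erez, Torres, and Trujillo-Gonz\'alez showed in \cite{LOPTT09} that this condition governs the $m$-linear Calder\'on-Zygmund operators of Grafakos and Torres \cite{GT02}. The quantitative theory rests on a theorem of Conde-Alonso and Rey \cite{CR16} and of Lerner and Nazarov \cite{LN19}, according to which every such operator satisfies \emph{pointwise sparse domination}: for all $\vec f\in L_0^\infty(\R^d)^m$ there are sparse collections $\mc S_1,\ldots,\mc S_n$, with $n\lesssim1$, such that almost everywhere
\[
|T\vec f|\lesssim\sum_{i=1}^nA_{\mc S_i}\vec f,\qquad\text{where}\qquad A_{\mc S}\vec f:=\sum_{Q\in\mc S}\Big(\prod_{j=1}^m\langle f_j\rangle_{1,Q}\Big)\ind_Q.
\]
When all $p_j>1$, the sharp strong-type bound is
\begin{equation}\label{eq:strong}
\|T\|_{L^{\vec p}_{\vec w}(\R^d)\to L^p_w(\R^d)}\lesssim[\vec w]_{\vec p}^{\max\{p,p_1',\ldots,p_m'\}};
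\end{equation}
see Li, Moen, and Sun \cite{LMS14}, as well as \cite{DLP15,CR16,LN19,Ni19}.

The weak-type problem has proved harder. Mixed estimates for $p>1$ were obtained by Li and Sun in \cite{LiS14}; see also \cite{Zor19}. Nieraeth, Stockdale, and Sweeting showed in \cite{NSS24} that
\begin{equation}\label{eq:nss}
\wk{T}\lesssim[\vec w]_{\vec p}[w^p]_{\FW}\lesssim[\vec w]_{\vec p}^{p+1},
\end{equation}
also when some $p_j=1$, and they studied the problem through local testing conditions. Zheng treated the case $m=2$, $1<p_1,p_2<\infty$ by stopping times in \cite{Zh24}, where the exponent $1+p\rho$ appears. To our knowledge, the optimal bound has remained unknown outside the range $p\geq\max_jp_j'$, in which \eqref{eq:strong} already gives the exponent $p$ of \eqref{eq:linear}.

We begin by lowering the power of the Fujii-Wilson constant in \eqref{eq:nss}.

\begin{TheoremLetter}\label{thm:A}
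If $T$ satisfies pointwise sparse domination and $\vec w\in A_{\vec p}$, then
\[
\wk{T}\lesssim\begin{cases}
[\vec w]_{\vec p}[w^p]_{\FW}^{\rho}&\text{if $p_*>1$,}\\
[\vec w]_{\vec p}(1+\log[w^p]_{\FW})&\text{if $p_*=1$.}
\end{cases}
\]
\end{TheoremLetter}

The dependence on $[w^p]_{\FW}$ here cannot be improved. Nevertheless, for $p_*>1$ the resulting power $1+p\rho$ of $[\vec w]_{\vec p}$ is too large, in contrast with the linear case. To state the correct one, define for $J\subseteq\{1,\ldots,m\}$
\[
s_J:=\frac1p+\sum_{j\in J}\frac1{p_j'}=|J|+\sum_{j\notin J}\frac1{p_j},\qquad\text{and set}\qquad\alpha:=\max_{J\subsetneq\{1,\ldots,m\}}\frac{1+|J|}{s_J}.
\]
Thus $\alpha$ is the largest harmonic mean that can be formed from $p$ and at most $m-1$ of the numbers $p_j'$. The next two theorems together are our main result.

\begin{TheoremLetter}\label{thm:B}
If $T$ satisfies pointwise sparse domination and $\vec w\in A_{\vec p}$, then
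\[
\wk{T}\lesssim\begin{cases}
[\vec w]_{\vec p}^{\alpha}&\text{if $p_*>1$,}\\
[\vec w]_{\vec p}(1+\log[\vec w]_{\vec p})&\text{if $p_*=1$.}
\end{cases}
\]
\end{TheoremLetter}

Write $x^1$ for the first coordinate of $x\in\R^d$. The multilinear Riesz transform
\[
\mc R\vec f(x):=\mathrm{p.v.}\int_{(\R^d)^m}\frac{x^1-y_1^1}{\big(\sum_{j=1}^m|x-y_j|^2\big)^{\frac{md+1}2}}\prod_{j=1}^mf_j(y_j)\,\mathrm d\vec y
\]
is an $m$-linear Calder\'on-Zygmund operator \cite{GT02}. The assumption $p_1=p_*$ below is only a matter of labelling.

\begin{TheoremLetter}\label{thm:C}
If $p_1=p_*$, then for all $A\geq2$,
\[
\sup_{[\vec w]_{\vec p}\leq A}\wk{\mc R}\eqsim\begin{cases}
A^{\alpha}&\text{if $p_*>1$,}\\
A\log A&\text{if $p_*=1$.}
\end{cases}
\]
\end{TheoremLetter}

For $m=2$ we have $\alpha=\max\{p,2/(1+\frac1{p_*})\}$. For instance, at $\vec p=(2,2)$ both \eqref{eq:strong} and \eqref{eq:nss} give the exponent $2$, and $1+p\rho=\frac32$, while the sharp exponent is $\frac43$. In general, $\alpha=p$ if $p\geq\max_jp_j'$, and $p<\alpha<\max_jp_j'$ otherwise. Hence the direct analogue $[\vec w]_{\vec p}^p$ of \eqref{eq:linear} is true only when it follows from the strong-type bound.\footnote{The version of \cite{Zh24} known to us also announces exponents smaller than $p$, in the present normalization, for certain large $p$. The example with $J=\varnothing$ in Section~\ref{sec:C} rules out such exponents.}

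Our last result shows that the logarithm in Theorem~\ref{thm:C} is not inherited from the linear theory. Muckenhoupt and Wheeden conjectured that the Hilbert transform maps $L^1_{Mw}(\R)$ to $L^{1,\infty}_w(\R)$ for every weight $w$, and this was disproved by Reguera and Thiele in \cite{RT12}. For $m\geq2$, the corresponding inequality holds.

\begin{TheoremLetter}\label{thm:D}
If $T$ satisfies pointwise sparse domination and $w_1,\ldots,w_m$ are arbitrary locally integrable weights, then
\[
\|T\vec f\|_{L^{1/m,\infty}_w(\R^d)}\lesssim\prod_{j=1}^m\int_{\R^d}|f_j|Mw_j\,\mathrm dx
\]
for all $\vec f\in L_0^\infty(\R^d)^m$.
\end{TheoremLetter}
\noindent In particular, for $w_1,\ldots,w_m\in A_1$ the endpoint bound holds with constant $\prod_j[w_j]_1$ and no logarithm. For the product of maximal functions in place of $T$, this inequality is in \cite{LOPTT09}; see \cite{Hu10} for earlier estimates with general weights for multilinear singular integrals.

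Our starting point is the proof of the endpoint case of \eqref{eq:linear} by Nieraeth and Stockdale in \cite{NS24}. They test the sparse operator on a set $E$, sort the cubes by the weighted density of $E$, and use H\"older's inequality to separate a sum that merely counts cubes from a sum of higher powers of the averages. The former is controlled by the Fujii-Wilson constant, and the latter by the disjointness lemma of Lacey and Scurry \cite{LS12}. We make two changes. First, we let the Fujii-Wilson constant vary from cube to cube, which allows us to use that the weights $w^p$ and $w_j^{-p_j'}$ cannot all be maximally concentrated in the same cube. Second, the disjointness lemma fails for products of averages, and we replace it with Lemma~\ref{lem:disjoint}.

Section~\ref{sec:prelim} contains the notation and these tools. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced from them in Sections~\ref{sec:A} and~\ref{sec:B}. The examples for Theorem~\ref{thm:C} are built in Section~\ref{sec:C}, and Theorem~\ref{thm:D} is proved in Section~\ref{sec:D}.

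\section{Preliminaries}\label{sec:prelim}

The constants implicit in $\lesssim$ and $\eqsim$ may depend on $d$, $m$, $\vec p$, $T$, and on any parameter shown as a subscript. Our notation is as follows:
\begin{itemize}
\item a weight is a measurable function $u$ with $0<u<\infty$ almost everywhere, and $u(E):=\int_Eu\,\mathrm dx$;
\item cubes are half-open with sides parallel to the axes, and $\langle f\rangle_{r,Q}:=|Q|^{-1/r}\|f\ind_Q\|_{L^r(\R^d)}$ for $0<r\leq\infty$;
\item $\|f\|_{L^r_u(\R^d)}:=\|fu\|_{L^r(\R^d)}$ and $\|f\|_{L^{r,\infty}_u(\R^d)}:=\sup_{\lambda>0}\lambda\,u^r(\{|f|>\lambda\})^{1/r}$;
\item $L^{\vec p}_{\vec w}(\R^d):=\prod_jL^{p_j}_{w_j}(\R^d)$, and operator norms are computed on functions in $L^\infty_0(\R^d)$, the bounded functions of compact support;
\item $M$ is the Hardy-Littlewood maximal operator over cubes, and
\[
[u]_{\FW}:=\sup_Q\frac1{u(Q)}\int_QM(u\ind_Q)\,\mathrm dx,\qquad[u]_r:=\sup_Q\langle u\rangle_{r,Q}\langle u^{-1}\rangle_{r',Q},
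\]
so that $1\leq[u]_{\FW}\leq[u]_1$; we write $u\in A_1$ if $[u]_1<\infty$;
\item $\ch_{\mc S}(Q)$ consists of the maximal cubes of $\mc S$ strictly inside $Q$, and a subset $\mc S$ of a dyadic grid is sparse if $\sum_{Q'\in\ch_{\mc S}(Q)}|Q'|\leq\frac12|Q|$ for all $Q\in\mc S$.
\end{itemize}
Collections that are sparse in the sense of having disjoint major subsets split into boundedly many collections of this kind \cite[Lemma~6.6]{LN19}.

By the quasi-triangle inequality and monotone convergence, it is enough to prove Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:D} for $T=A_{\mc S}$ with $\mc S$ finite and $f_j\geq0$. Sorting the cubes by their number of ancestors in $\mc S$ modulo a large integer, we may also assume that
\begin{equation}\label{eq:sparse}
\sum_{Q'\in\ch_{\mc S}(Q)}|Q'|\leq\eta|Q|\quad\text{for all $Q\in\mc S$},\qquad\eta:=(8m)^{-m}.
\end{equation}
This property passes to subcollections. The sets $E_Q:=Q\setminus\bigcup_{Q'\in\ch_{\mc S}(Q)}Q'$ are pairwise disjoint and satisfy $|E_Q|\geq\frac12|Q|$.

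Fix such $\mc S$ and $\vec f$, fix $\lambda>0$, and put
\[
a_Q:=\frac1\lambda\prod_{j=1}^m\langle f_j\rangle_{1,Q}.
\]
We discard the cubes with $a_Q=0$ and define
\[
H:=\bigcup_{Q\in\mc S:\,a_Q>\frac12}Q,\qquad E:=\{A_{\mc S}\vec f>\lambda\}\setminus H,\qquad\mc S_+:=\Big\{Q\in\mc S:\sum_{R\in\mc S,\,R\supseteq Q}a_R\leq1\Big\}.
\]
A similar truncation of the depth is used in \cite{DLR16}. We have
\begin{equation}\label{eq:stop}
\tfrac12\ind_E\leq\sum_{Q\in\mc S_+}a_Q\ind_Q\leq1.
\end{equation}
For the upper bound at a point $x$, consider the smallest cube of $\mc S_+$ containing $x$. For the lower bound, note that each $x\in E$ lies in a largest cube $Q\in\mc S\setminus\mc S_+$. Since $a_Q\leq\frac12$, the strict ancestors of $Q$, which all belong to $\mc S_+$, contribute more than $\frac12$.

The first lemma is the argument of \cite{NS24}, with $1/\varepsilon_Q$ playing the role of the Fujii-Wilson constant.

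\begin{lemma}\label{lem:holder}
Let $v$ be a locally integrable weight and let $\varepsilon_Q>0$, $Q\in\mc S_+$, satisfy
\begin{equation}\label{eq:packing}
\sum_{Q\in\mc S_+,\,Q\subseteq R}\varepsilon_Qv(Q)\leq v(R)\quad\text{for all $R\in\mc S_+$}.
\end{equation}
If $\Lambda_Q:=\max\{1,\varepsilon_Q/a_Q\}$ and $t>1$, then
\[
v(E)\lesssim_t\sum_{Q\in\mc S_+}\Lambda_Q^{1-t}a_Qv(Q).
\]
\end{lemma}
\begin{proof}
Call the right-hand sum $X$, and let $\tau_Q:=v(E\cap Q)/v(Q)$. For $0<s<1$, applying \eqref{eq:packing} to the maximal cubes with $\tau_Q>s$ gives $\sum_{\tau_Q>s}\varepsilon_Qv(Q)\leq v(E)/s$. Hence
\[
\sum_{Q\in\mc S_+}\varepsilon_Q\tau_Q^{t'}v(Q)=\int_0^1t's^{t'-1}\sum_{\tau_Q>s}\varepsilon_Qv(Q)\,\mathrm ds\leq t\,v(E).
\]
By \eqref{eq:stop}, $v(E)\leq2\sum_{Q\in\mc S_+}a_Q\tau_Qv(Q)$. The cubes with $\varepsilon_Q\leq a_Q$ contribute at most $X$ to this sum. By H\"older's inequality, the others contribute at most
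\[
\Big(\sum_{\varepsilon_Q>a_Q}a_Q^t\varepsilon_Q^{1-t}v(Q)\Big)^{\frac1t}\Big(\sum_{Q\in\mc S_+}\varepsilon_Q\tau_Q^{t'}v(Q)\Big)^{\frac1{t'}}\leq X^{\frac1t}\big(t\,v(E)\big)^{\frac1{t'}}.
\]
Since $v(E)<\infty$, it follows that $v(E)\lesssim_tX$.
\end{proof}

From here until the end of Section~\ref{sec:B}, we let $\vec w\in A_{\vec p}$, write $v:=w^p$, and normalize $\|f_j\|_{L^{p_j}_{w_j}(\R^d)}=1$. Note that $\frac1p+\sum_j\frac1{p_j'}=m$. This identity gives $[\vec w]_{\vec p}\geq1$ by H\"older's inequality, and also
\begin{equation}\label{eq:basic}
\lambda a_Qv(Q)^{\frac1p}\leq[\vec w]_{\vec p}\prod_{j=1}^m\phi_{j,Q},\qquad\phi_{j,Q}:=\frac{\int_Qf_j\,\mathrm dx}{\|w_j^{-1}\ind_Q\|_{L^{p_j'}}}\leq\|f_jw_j\ind_Q\|_{L^{p_j}}.
\end{equation}
Taking the $\ell^p$ norm over the maximal cubes with $a_Q>\frac12$ and using H\"older's inequality, we find
\begin{equation}\label{eq:H}
\lambda v(H)^{\frac1p}\leq2[\vec w]_{\vec p}.
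\end{equation}
To prove Theorems~\ref{thm:A} and~\ref{thm:B}, it therefore remains to bound $\lambda v(E)^{1/p}$.

Let $Q\in\mc S_+$. With $\sigma_j:=w_j^{-p_j'}$ for $p_j>1$, we set
\[
\delta_{j,Q}:=\begin{cases}\max\big\{a_Q,\sigma_j(E_Q)/\sigma_j(Q)\big\}&\text{if $p_j>1$,}\\ a_Q&\text{if $p_j=1$,}\end{cases}
\]
so that $a_Q\leq\delta_{j,Q}\leq1$. If $p_j<\infty$, let $U_{j,Q}$ be the least number of the form $2^n$, $n\in\Z$, such that
\[
\phi_{j,R}^{p_j}\leq U_{j,Q}\int_Rf_j\,\mathrm dx\quad\text{for all $R\in\mc S_+$ with $R\supseteq Q$}.
\]
Then $U_{j,Q}\geq U_{j,R}$ whenever $Q\subseteq R$. Finally, define
\[
U_j:=\max_{Q\in\mc S_+}U_{j,Q}\ind_Q,\qquad F_{j,Q}:=U_{j,Q}\int_Qf_j\,\mathrm dx,\qquad W_Q:=\prod_{j:\,p_j<\infty}F_{j,Q}^{p/p_j}.
\]
Since $\phi_{j,Q}\leq1$ when $p_j=\infty$, \eqref{eq:basic} implies
\begin{equation}\label{eq:W}
\lambda^pa_Q^pv(Q)\leq[\vec w]_{\vec p}^pW_Q.
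\end{equation}

\begin{lemma}\label{lem:embedding}
If $p_j<\infty$, then
\[
\int_{\R^d}f_jU_j\,\mathrm dx\lesssim1\qquad\text{and}\qquad\sum_{Q\in\mc S_+}\delta_{j,Q}F_{j,Q}\lesssim1.
\]
\end{lemma}
\begin{proof}
The upper bound in \eqref{eq:stop} gives
\begin{equation}\label{eq:depth}
\sum_{Q\in\mc S_+}a_QF_{j,Q}\leq\int_{\R^d}f_jU_j\sum_{Q\in\mc S_+}a_Q\ind_Q\,\mathrm dx\leq\int_{\R^d}f_jU_j\,\mathrm dx.
\end{equation}
If $p_j=1$, then $\phi_{j,R}=(\essinf_Rw_j)\int_Rf_j\,\mathrm dx$, so $U_j\leq2w_j$ almost everywhere and both claims follow.

If $p_j>1$, then $g:=f_j/\sigma_j$ has norm one in $L^{p_j}(\sigma_j\,\mathrm dx)$. By the dyadic maximal theorem,
\[
g^*:=\max_{R\in\mc S_+}\frac{\ind_R}{\sigma_j(R)}\int_Rg\sigma_j\,\mathrm dx
\]
has norm at most $p_j'$ in this space. As $\phi_{j,R}^{p_j}=\big(\sigma_j(R)^{-1}\int_Rf_j\,\mathrm dx\big)^{p_j-1}\int_Rf_j\,\mathrm dx$, we have $U_j\leq2(g^*)^{p_j-1}$, and the first claim follows from H\"older's inequality. We also have $F_{j,Q}\leq2\sigma_j(Q)\inf_Q(g^*)^{p_j}$, whence
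\[
\sum_{Q\in\mc S_+}\frac{\sigma_j(E_Q)}{\sigma_j(Q)}F_{j,Q}\leq2\sum_{Q\in\mc S_+}\int_{E_Q}(g^*)^{p_j}\sigma_j\,\mathrm dx\lesssim1.
\]
Together with \eqref{eq:depth}, this proves the second claim.
\end{proof}

If the averages of one function are comparable on a sufficiently sparse collection, then a fixed part of its mass on each cube lies outside the children \cite{LS12}. When only the products $a_Q$ are comparable, this can fail for every $f_j$ at once, because different functions may concentrate on different children. The following substitute uses an argument of principal cube type.

\begin{lemma}\label{lem:disjoint}
Let $p_*<\infty$, and let $\mc E\subseteq\mc S_+$ satisfy $a_Q\leq2a_R$ for all $Q,R\in\mc E$. Then there are $\mc E^1,\ldots,\mc E^m\subseteq\mc E$ such that
\[
\sum_{Q\in\mc E}W_Q\lesssim\sum_{i=1}^m\sum_{Q\in\mc E^i}W_Q\qquad\text{and}\qquad\sum_{Q\in\mc E^i}F_{i,Q}\lesssim1\quad\text{for each $i$}.
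\]
\end{lemma}
\begin{proof}
Let $\mc E^i$ consist of the maximal cubes of $\mc E$ and of all $Q'\in\ch_{\mc E}(Q)$, $Q\in\mc E$, with $U_{i,Q'}>U_{i,Q}$. If $Q\subsetneq R$ both belong to $\mc E^i$, then $U_{i,Q}\geq2U_{i,R}$. Thus $\sum_{Q\in\mc E^i}U_{i,Q}\ind_Q\leq2U_i$, and the second estimate follows from Lemma~\ref{lem:embedding}.

For the first, fix $Q\in\mc E$ and write $r_j(Q'):=\int_{Q'}f_j\,\mathrm dx\big/\int_Qf_j\,\mathrm dx$ for $Q'\in\ch_{\mc E}(Q)$. Summing over these children, we have $\sum_{Q'}r_j(Q')\leq1$ and, by \eqref{eq:sparse},
\[
\sum_{Q'}\prod_{j=1}^mr_j(Q')^{\frac1m}=\sum_{Q'}\Big(\frac{a_{Q'}}{a_Q}\Big)^{\frac1m}\frac{|Q'|}{|Q|}\leq2\eta\leq\frac12.
\]
Let $\theta:=p/p_*>0$. The numbers $m\theta,\frac p{p_1}-\theta,\ldots,\frac p{p_m}-\theta$ are nonnegative and add up to one, so H\"older's inequality yields
\[
\sum_{Q'}\prod_{j=1}^mr_j(Q')^{\frac p{p_j}}=\sum_{Q'}\Big(\prod_{j=1}^mr_j(Q')^{\frac1m}\Big)^{m\theta}\prod_{j=1}^mr_j(Q')^{\frac p{p_j}-\theta}\leq2^{-m\theta}.
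\]
If a child $Q'$ lies in none of the $\mc E^i$, then $U_{j,Q'}=U_{j,Q}$ for all $j$, and so $W_{Q'}=W_Q\prod_jr_j(Q')^{p/p_j}$. Summing over $Q$, we obtain
\[
\sum_{Q'\in\mc E\setminus\bigcup_i\mc E^i}W_{Q'}\leq2^{-m\theta}\sum_{Q\in\mc E}W_Q.
\]
Since $\mc E$ is finite and $2^{-m\theta}<1$, the first estimate follows.
\end{proof}

The three lemmas reduce our task to estimating, on a single cube $Q\in\mc S_+$, the numbers
\[
G_Q:=a_Q^{\frac1p-1}\prod_{j=1}^m\delta_{j,Q}^{-\frac1{p_j}}\qquad\text{and}\qquad G_{i,Q}:=a_Q^{\frac1p-1}\prod_{j\neq i}\delta_{j,Q}^{-\frac1{p_j}}.
\]

\begin{proposition}\label{prop:reduction}
Let $\varepsilon_Q$ and $\Lambda_Q$ be as in Lemma~\ref{lem:holder}, and let $\kappa>0$.
\begin{enumerate}[\upshape(a)]
\item If $G_Q\leq\gamma\Lambda_Q^\kappa$ for all $Q\in\mc S_+$, then $\lambda v(E)^{1/p}\lesssim_\kappa\gamma[\vec w]_{\vec p}$.
\item If $p_*<\infty$ and $G_{i,Q}\leq\gamma_k\Lambda_Q^\kappa$ for all $i$, all $k\geq0$, and all $Q\in\mc S_+$ with $2^{-k-1}<a_Q\leq2^{-k}$, where $\gamma_k\geq0$, then
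\[
\lambda v(E)^{\frac1p}\lesssim_\kappa[\vec w]_{\vec p}\sum_{k=0}^\infty\gamma_k.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:holder} with $t=2+\kappa p$ and \eqref{eq:W} give
\[
\lambda^pv(E)\lesssim_\kappa[\vec w]_{\vec p}^p\sum_{Q\in\mc S_+}c_QW_Q,\qquad c_Q:=\Lambda_Q^{-1-\kappa p}a_Q^{1-p}.
\]
In case (a), we have $c_QW_Q\leq\gamma^p\prod_{j:\,p_j<\infty}(\delta_{j,Q}F_{j,Q})^{p/p_j}$. As $\sum_jp/p_j=1$, the claim follows from H\"older's inequality and Lemma~\ref{lem:embedding}.

In case (b), partition $\mc S_+$ into the collections
\[
\mc E_{k,l}:=\{Q\in\mc S_+:2^{-k-1}<a_Q\leq2^{-k},\ 2^l\leq\Lambda_Q<2^{l+1}\},\qquad k,l\geq0.
\]
On each of them $c_Q$ is constant up to a bounded factor, so Lemma~\ref{lem:disjoint} gives
\[
\sum_{Q\in\mc S_+}c_QW_Q\lesssim_\kappa\sum_{i=1}^m\sum_{l=0}^\infty\sum_{k=0}^\infty\sum_{Q\in\mc E^i_{k,l}}c_QW_Q.
\]
For $Q\in\mc E_{k,l}$, the hypothesis implies
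\[
c_QW_Q\leq2^{-l}(\gamma_k^{p_i}F_{i,Q})^{\frac p{p_i}}\prod_{j\neq i}(\delta_{j,Q}F_{j,Q})^{\frac p{p_j}}.
\]
Fix $i$ and $l$. By H\"older's inequality and Lemmas~\ref{lem:embedding} and~\ref{lem:disjoint},
\begin{align*}
\sum_{k=0}^\infty\sum_{Q\in\mc E^i_{k,l}}c_QW_Q&\leq2^{-l}\Big(\sum_{k=0}^\infty\gamma_k^{p_i}\sum_{Q\in\mc E^i_{k,l}}F_{i,Q}\Big)^{\frac p{p_i}}\prod_{j\neq i}\Big(\sum_{Q\in\mc S_+}\delta_{j,Q}F_{j,Q}\Big)^{\frac p{p_j}}\\
&\lesssim2^{-l}\Big(\sum_{k=0}^\infty\gamma_k^{p_i}\Big)^{\frac p{p_i}}\leq2^{-l}\Big(\sum_{k=0}^\infty\gamma_k\Big)^p.
\end{align*}
It remains to sum over $i$ and $l$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Let us first explain the exponent $\rho$. Cubes with $a_Q\eqsim1/n$ must overlap about $n$ times to reach the level $\lambda$, and Lemma~\ref{lem:holder} makes them negligible once $n$ exceeds $[v]_{\FW}$. Chebyshev's inequality costs a factor $n^{1-1/p}$, and each $f_j$ costs a factor $n^{1/p_j}$, except for one function $f_i$, which Lemma~\ref{lem:disjoint} handles without loss. The total is $n^{1-1/p_i}\leq n^\rho$. When $\rho=0$, all dyadic values $n\leq[v]_{\FW}$ contribute equally, and this produces the logarithm.

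In precise terms, $a_Q\leq\delta_{j,Q}$ and $a_Q\leq1$ imply
\begin{equation}\label{eq:trivial}
G_Q\leq a_Q^{-1}\qquad\text{and}\qquad G_{i,Q}\leq a_Q^{-1/p_i'}\leq a_Q^{-\rho}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $N:=[v]_{\FW}$. For $R\in\mc S_+$ we have
\[
\sum_{Q\in\mc S_+,\,Q\subseteq R}v(Q)\leq2\sum_{Q\in\mc S_+,\,Q\subseteq R}\int_{E_Q}M(v\ind_R)\,\mathrm dx\leq2Nv(R).
\]
Thus \eqref{eq:packing} holds with $\varepsilon_Q:=\frac1{2N}$, and for this choice $\Lambda_Q\min\{1,2Na_Q\}=1$.

If $p_*=\infty$, then $\rho=1$. Since $G_Q\leq2N\Lambda_Q$ by \eqref{eq:trivial}, Proposition~\ref{prop:reduction}(a) gives $\lambda v(E)^{1/p}\lesssim N[\vec w]_{\vec p}$. If $p_*<\infty$, then \eqref{eq:trivial} shows that Proposition~\ref{prop:reduction}(b) applies with $\kappa=1$ and $\gamma_k:=2^{(k+1)\rho}\min\{1,2^{1-k}N\}$. Splitting the sum at $2^k\eqsim N$, we get
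\[
\sum_{k=0}^\infty\gamma_k\lesssim\begin{cases}N^\rho&\text{if $0<\rho<1$,}\\1+\log N&\text{if $\rho=0$.}\end{cases}
\]
Adding \eqref{eq:H} and taking the supremum over $\lambda$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $p_*=1$, then $p=\frac1m$ and
\[
\langle v\rangle_{1,Q}\leq[\vec w]_{\vec p}^{1/m}\prod_{j=1}^m\essinf_Qw_j^{1/m}\leq[\vec w]_{\vec p}^{1/m}\essinf_Qv.
\]
Hence $[v]_{\FW}\leq[v]_1\leq[\vec w]_{\vec p}^{1/m}$, and the result follows from Theorem~\ref{thm:A}.

Let $p_*>1$. We now take $\varepsilon_Q:=v(E_Q)/v(Q)$, which satisfies \eqref{eq:packing} because the sets $E_Q$ are disjoint. As in \cite{LMS14}, we apply H\"older's inequality to $1=w\prod_jw_j^{-1}$ on $E_Q$:
\[
2^{-m}|Q|^m\leq|E_Q|^m\leq v(E_Q)^{\frac1p}\prod_{j=1}^m\|w_j^{-1}\ind_{E_Q}\|_{L^{p_j'}}\leq[\vec w]_{\vec p}|Q|^m\varepsilon_Q^{\frac1p}\prod_{j=1}^m\delta_{j,Q}^{\frac1{p_j'}}.
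\]
Since $\varepsilon_Q\leq\Lambda_Qa_Q$, this means that
\begin{equation}\label{eq:D}
D_Q:=a_Q^{-\frac1p}\prod_{j=1}^m\delta_{j,Q}^{-\frac1{p_j'}}\leq2^m[\vec w]_{\vec p}\Lambda_Q^{\frac1p}.
\end{equation}
If $J$ omits exactly one index $i$, and $p_i=p_*$, then $s_J=m-\rho$. Therefore
\begin{equation}\label{eq:alpha}
\alpha\geq\frac m{m-\rho}>1.
\end{equation}
We distinguish two cases.

First, suppose that $p_*\geq m+1$, that is, $\rho\geq\frac m{m+1}$. Then \eqref{eq:alpha} gives $\alpha\geq\frac{m+1}m$. As $s_{\{1,\ldots,m\}}=m$, the inequality $1+|J|\leq\alpha s_J$ now holds for all $J$, including the full set. Fix $Q\in\mc S_+$ and write
\[
x_0:=\log\frac1{a_Q},\qquad x_j:=\log\frac1{\delta_{j,Q}}\in[0,x_0],\qquad J(\tau):=\{j\in\{1,\ldots,m\}:x_j>\tau\}.
\]
Then
\begin{align*}
\log(G_QD_Q)=\sum_{j=0}^mx_j&=\int_0^{x_0}(1+|J(\tau)|)\,\mathrm d\tau\\
&\leq\alpha\int_0^{x_0}s_{J(\tau)}\,\mathrm d\tau=\alpha\Big(\frac{x_0}p+\sum_{j=1}^m\frac{x_j}{p_j'}\Big)=\alpha\log D_Q.
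\end{align*}
By \eqref{eq:D}, it follows that $G_Q\leq D_Q^{\alpha-1}\lesssim[\vec w]_{\vec p}^{\alpha-1}\Lambda_Q^{(\alpha-1)/p}$. Proposition~\ref{prop:reduction}(a) gives $\lambda v(E)^{1/p}\lesssim[\vec w]_{\vec p}^\alpha$.

Next, suppose that $1<p_*<m+1$. Then $\rho>0$ and $\beta:=1-\frac{m+1}m\rho>0$, and we have $\frac1{p_j}\geq\frac1{mp_j'}$ for all $j$. Fix $Q\in\mc S_+$ and $i$, and write $y_j:=\delta_{j,Q}/a_Q\geq1$. Using $\delta_{i,Q}\leq1$, we find
\[
G_{i,Q}=a_Q^{-\frac1{p_i'}}\prod_{j\neq i}y_j^{-\frac1{p_j}}\qquad\text{and}\qquad\prod_{j\neq i}y_j^{-\frac1{p_j'}}\leq D_Qa_Q^{m-\frac1{p_i'}}.
\]
Consequently,
\[
G_{i,Q}\leq a_Q^{-\frac1{p_i'}}\Big(\prod_{j\neq i}y_j^{-\frac1{p_j'}}\Big)^{\frac1m}\leq D_Q^{\frac1m}a_Q^{1-\frac{m+1}{mp_i'}}\leq D_Q^{\frac1m}a_Q^\beta.
\]
By this estimate, \eqref{eq:D}, and \eqref{eq:trivial}, Proposition~\ref{prop:reduction}(b) applies with $\kappa=\frac1{mp}$ and
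\[
\gamma_k:=2\min\big\{2^{k\rho},[\vec w]_{\vec p}^{1/m}2^{-k\beta}\big\}.
\]
Since $m(\rho+\beta)=m-\rho$, the two geometric sequences cross at $2^k=[\vec w]_{\vec p}^{1/(m-\rho)}$. Thus $\sum_k\gamma_k\lesssim[\vec w]_{\vec p}^{\rho/(m-\rho)}$, and \eqref{eq:alpha} yields
\[
\lambda v(E)^{\frac1p}\lesssim[\vec w]_{\vec p}^{\frac m{m-\rho}}\leq[\vec w]_{\vec p}^\alpha.
\]
In both cases, the theorem now follows from \eqref{eq:H}.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

The upper bound is Theorem~\ref{thm:B}. For the lower bound we may assume that $A$ is large, since constant weights cover any bounded range of $A$. All our examples are powers of a single $A_1$ weight.

\begin{lemma}\label{lem:weights}
Let $u\in A_1$ and $J\subseteq\{2,\ldots,m\}$. Put $n_1:=-|J|$, $n_j:=1$ for $j\in J$, and $n_j:=0$ otherwise. Then the weights $w_j:=u^{\frac1{p_j}-n_j}$ satisfy $w^p=u$ and $[\vec w]_{\vec p}\leq[u]_1^{s_J}$.
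\end{lemma}
\begin{proof}
Since $\sum_jn_j=0$, we have $w^p=u$. For $j\in J$, we have $\langle w_j^{-1}\rangle_{p_j',Q}=\langle u\rangle_{1,Q}^{1/p_j'}$. For $j\notin J$, the exponents $n_j-\frac1{p_j}$ are nonpositive and add up to $-s_J$. Hence
\[
\langle w\rangle_{p,Q}\prod_{j=1}^m\langle w_j^{-1}\rangle_{p_j',Q}\leq\langle u\rangle_{1,Q}^{s_J}\big(\essinf_Qu\big)^{-s_J}\leq[u]_1^{s_J}.\qedhere
\]
\end{proof}

Away from the endpoint we use power weights, as was done for \eqref{eq:strong} in \cite{LMS14}.

\begin{proof}[Proof of Theorem~\ref{thm:C} for $p_*>1$]
Let $J\subseteq\{2,\ldots,m\}$, let $0<\varepsilon<1$, and let $u(x):=|x|^{-d(1-\varepsilon)}$, so that $[u]_1\lesssim\varepsilon^{-1}$. The weights of Lemma~\ref{lem:weights} satisfy $[\vec w]_{\vec p}\lesssim\varepsilon^{-s_J}$. Set
\[
\Gamma:=\{y\in(0,\infty)^d:|y|<1\}\qquad\text{and}\qquad f_j:=u^{n_j}\ind_\Gamma.
\]
Then $\prod_j\|f_j\|_{L^{p_j}_{w_j}(\R^d)}=u(\Gamma)^{1/p}$, and $u(r\Gamma)=r^{d\varepsilon}u(\Gamma)\eqsim\varepsilon^{-1}r^{d\varepsilon}$ for $r>0$.

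For $x\in-\Gamma$ and $y_1\in\Gamma$, the kernel of $\mc R$ is negative. By monotone convergence we may therefore test with the $f_j$ even when they are unbounded, and we may restrict the integration to $|y_1|>|x|$ and $|y_j|<|y_1|$, $j\geq2$. On this region the kernel has modulus $\gtrsim y_1^1|y_1|^{-md-1}$, and
\[
f_1(y_1)\prod_{j=2}^m\int_{|y_1|\Gamma}f_j\,\mathrm dy\eqsim\varepsilon^{-|J|}|y_1|^{(m-1)d}.
\]
It follows that
\[
|\mc R\vec f(x)|\gtrsim\varepsilon^{-|J|}\int_{\{y\in\Gamma:\,|y|>|x|\}}\frac{y^1}{|y|^{d+1}}\,\mathrm dy\eqsim\varepsilon^{-|J|}\log\frac1{|x|}.
\]
Thus $|\mc R\vec f|\gtrsim\varepsilon^{-1-|J|}$ on the set $-e^{-1/\varepsilon}\Gamma$, whose $u$-measure is $e^{-d}u(\Gamma)$. We conclude that
\begin{equation}\label{eq:powerlower}
\wk{\mc R}\gtrsim\varepsilon^{-1-|J|}.
\end{equation}
Because $p_1=p_*$, exchanging $1\in J$ for an index outside $J$ does not increase $s_J$. The maximum defining $\alpha$ is therefore attained at some $J\subseteq\{2,\ldots,m\}$. Taking this $J$ and $\varepsilon=CA^{-1/s_J}$, with $C$ large enough that $[\vec w]_{\vec p}\leq A$, gives the lower bound $A^\alpha$.
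\end{proof}

At the endpoint we use a weight of Cantor type, modelled on those of \cite{RT12,LNO20}. See also \cite{Os21} for explicit examples in the linear case.

\begin{proof}[Proof of Theorem~\ref{thm:C} for $p_*=1$]
Let $L\geq4$ and $N\geq e^6$ be integers. Until $L$ is fixed at the end of the proof, all implicit constants depend only on $m$ and $d$.

We first construct the weight. Let $\ell_n:=(LN)^{-n}$ and $\mc G_0:=\{[0,1)\}$. Given $I\in\mc G_{n-1}$, where $1\leq n\leq N$, divide the concentric interval of length $|I|/L$ into $N$ intervals $I^1,\ldots,I^N$ of length $\ell_n$, numbered from left to right. Let $\mc G_n$ be the collection of all intervals obtained in this way. Let $I^0$ be the interval of length $\ell_n$ immediately to the left of $I^1$; it does not belong to $\mc G_n$. The intervals $I^0,\ldots,I^N$ all lie in the middle half of $I$, and $K_n:=\bigcup\mc G_n$ has measure $L^{-n}$. Define
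\[
u:=\ind_{\R\setminus K_0}+\sum_{n=0}^{N-1}L^n\ind_{K_n\setminus K_{n+1}}+NL^N\ind_{K_N}.
\]
Then $u(K_N)=N$, and for $I\in\mc G_n$,
\begin{equation}\label{eq:average}
\langle u\rangle_{1,I}=L^n\big((N-n)(1-\tfrac1L)+N\big)\in[NL^n,2NL^n].
\end{equation}
As $u\leq L^n$ off $K_n$, it follows that
\begin{equation}\label{eq:density}
u(B)\lesssim NL^n|B|\quad\text{for every interval $B$ with $|B|\geq\ell_n/4$}.
\end{equation}

We claim that $[u]_1\leq8LN$. Let $B$ be an interval. If $B\subseteq K_N$, then $u$ is constant on $B$. Otherwise, let $n\geq0$ be least with $B\not\subseteq K_{n+1}$, so that $u\geq L^n$ on $B$. Let $I\in\mc G_{n+1}$. If $|B\cap I|\geq|I|/4$, then $u(B\cap I)\leq8NL^{n+1}|B\cap I|$ by \eqref{eq:average}. If not, then $B$ misses the middle half of $I$ because $B\not\subseteq I$, and so $u\leq NL^{n+1}$ on $B\cap I$. Finally, $u\leq L^n$ off $K_{n+1}$. Hence $\langle u\rangle_{1,B}\leq8NL^{n+1}$, proving the claim.

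Regard $u$ as a function of $x^1$ on $\R^d$, and apply Lemma~\ref{lem:weights} with $J=\{2,\ldots,m\}$. This gives
\[
\vec w=(u^m,1,\ldots,1),\qquad w^p=u,\qquad[\vec w]_{\vec p}\leq(8LN)^m.
\]
Our test functions are $f_1(y):=g(y^1)\ind_{[0,1)^d}(y)$ and $f_j(y):=u(y^1)\ind_{[0,1)^d}(y)$ for $j\geq2$, where
\[
g:=\sum_{n=1}^NL^{-n(m-1)}\sum_{I\in\mc G_{n-1}}\ind_{I^0}.
\]
The intervals $I^0$ with $I\in\mc G_{n-1}$ have total length $L^{-n}/N$, and $u=L^{n-1}$ on them. Therefore
\begin{equation}\label{eq:norms}
\|f_1\|_{L^1_{w_1}(\R^d)}=L^{-m}\qquad\text{and}\qquad\|f_j\|_{L^1_{w_j}(\R^d)}\leq2N\quad\text{for $j\geq2$}.
\end{equation}
Moreover, for $I\in\mc G_n$ the function $g\ind_I$ is supported in the middle half of $I$, and
\begin{equation}\label{eq:mass}
\int_Ig\,\mathrm dy=\sum_{\nu=n+1}^NL^{-\nu(m-1)}\frac{L^{n-\nu}\ell_n}N\leq2L^{-m}\frac{L^{-n(m-1)}\ell_n}N.
\end{equation}

We now estimate $\mc R\vec f$. Let $x\in[0,1)^d$ be such that $\xi:=x^1$ lies in the interior of $K_N$. Then $x$ is outside the support of $f_1$, so $\mc R\vec f(x)$ is an absolutely convergent integral. For $0<\varrho\leq\sqrt m$ and $\zeta\in[0,1)^{m(d-1)}$, scaling shows that
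\[
\int_{[0,1)^{m(d-1)}}(\varrho^2+|\zeta-z|^2)^{-\frac{md+1}2}\,\mathrm dz\eqsim\varrho^{-m-1}.
\]
Integrating out the last $d-1$ coordinates of each $y_j$, we can thus write
\[
\mc R\vec f(x)=\int_0^1\sgn(\xi-y)\Psi(y)g(y)\,\mathrm dy,
\]
where, with $r:=|\xi-y|$,
\[
\Psi(y)\eqsim r\int_{[0,1)^{m-1}}\frac{u(z_2)\cdots u(z_m)}{\big(r+\max_j|\xi-z_j|\big)^{m+1}}\,\mathrm dz_2\cdots\mathrm dz_m.
\]
If $r\geq\ell_n/4$, then a dyadic decomposition and \eqref{eq:density} give
\begin{equation}\label{eq:Psi}
\Psi(y)\lesssim r\sum_{s=0}^\infty\frac{(NL^n2^sr)^{m-1}}{(2^sr)^{m+1}}\lesssim\frac{(NL^n)^{m-1}}r.
\end{equation}

Let $I_n\in\mc G_n$ be the interval containing $\xi$, and define $k_n\in\{1,\ldots,N\}$ by $I_n=I_{n-1}^{k_n}$. The function $g$ vanishes outside the disjoint intervals $I_{n-1}^k$ with $1\leq n\leq N$ and $k\in\{0,\ldots,N\}\setminus\{k_n\}$.

The intervals $I_{n-1}^0$ lie to the left of $\xi$, so their contributions are nonnegative. If $k_n\geq2$, then $r\eqsim k_n\ell_n$ on $I_{n-1}^0$. Restricting each $z_j$ to $I_{n-1}^1\cup\cdots\cup I_{n-1}^{k_n}$ and using \eqref{eq:average}, we get
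\[
\int_{I_{n-1}^0}\Psi g\,\mathrm dy\gtrsim\frac{(NL^n)^{m-1}}{k_n\ell_n}L^{-n(m-1)}\ell_n=\frac{N^{m-1}}{k_n}.
\]
For $k\geq1$ with $k\neq k_n$, we have $r\geq|k-k_n|\ell_n/4$ on the middle half of $I_{n-1}^k$. By \eqref{eq:mass} and \eqref{eq:Psi},
\[
\int_{I_{n-1}^k}\Psi g\,\mathrm dy\lesssim\frac{L^{-m}N^{m-1}}{N|k-k_n|}.
\]
Summing over $k$ and $n$, we obtain constants $c,C>0$, depending only on $m$ and $d$, such that
\[
\mc R\vec f(x)\geq N^{m-1}\big(cX(\xi)-CL^{-m}\log N\big),\qquad X(\xi):=\sum_{n:\,k_n\geq2}\frac1{k_n}.
\]

Under the probability measure $N^{-1}u\,\mathrm d\xi$ on $K_N$, the digits $k_1,\ldots,k_N$ are independent and uniform on $\{1,\ldots,N\}$. Hence $X$ has mean $\sum_{k=2}^Nk^{-1}\geq\log N-1$ and variance at most $\sum_{k=2}^Nk^{-2}\leq1$. By Chebyshev's inequality, $X\geq\log N-3\geq\frac12\log N$ with probability at least $\frac34$. Now fix $L$ so large that $CL^{-m}\leq c/4$. Then
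\[
u\big(\{\mc R\vec f\geq\tfrac c4N^{m-1}\log N\}\big)\geq\tfrac34N.
\]
Since $p=\frac1m$, this and \eqref{eq:norms} show that
\begin{equation}\label{eq:loglower}
\wk{\mc R}\gtrsim N^m\log N.
\end{equation}
The choice $N=\lfloor A^{1/m}/(8L)\rfloor$ finishes the proof.
\end{proof}

These examples also show that Theorem~\ref{thm:A} is sharp. For $p_*>1$, take $J=\{2,\ldots,m\}$ in \eqref{eq:powerlower}. The norm is then $\gtrsim\varepsilon^{-m}$, while $[\vec w]_{\vec p}\lesssim\varepsilon^{\rho-m}$ and $[w^p]_{\FW}\lesssim\varepsilon^{-1}$. For $p_*=1$, the weights in \eqref{eq:loglower} satisfy $[\vec w]_{\vec p}\lesssim N^m$ and $[w^p]_{\FW}\lesssim N$.

\section{Proof of Theorem~\ref{thm:D}}\label{sec:D}

Here an analogue of Lemma~\ref{lem:disjoint} holds with one subcollection that serves all $m$ functions at once. This is what removes the logarithm.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
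Let $\mc S$, $\lambda$, $a_Q$, $H$, $E$, and $\mc S_+$ be as in \eqref{eq:sparse} and \eqref{eq:stop}, and normalize $\int_{\R^d}f_jMw_j\,\mathrm dx=1$. Put $v:=w^{1/m}$ and $V_Q:=\prod_jw_j(Q)^{1/m}$, so that $v(Q)\leq V_Q$.

Call $\mc P\subseteq\mc S$ lacunary if $\langle w_j\rangle_{1,Q}>2\langle w_j\rangle_{1,R}$ for all $j$ and all $Q\subsetneq R$ in $\mc P$. In that case $\sum_{Q\in\mc P}\langle w_j\rangle_{1,Q}\ind_Q\leq2Mw_j$, and H\"older's inequality gives
\begin{equation}\label{eq:lacunary}
\sum_{Q\in\mc P}(\lambda a_Q)^{\frac1m}V_Q=\sum_{Q\in\mc P}\prod_{j=1}^m\Big(\langle w_j\rangle_{1,Q}\int_Qf_j\,\mathrm dx\Big)^{\frac1m}\leq2.
\end{equation}
The maximal cubes with $a_Q>\frac12$ are disjoint, so they form a lacunary collection. Hence $\lambda^{1/m}v(H)\lesssim1$.

For $k\geq0$, let $\mc E_k:=\{Q\in\mc S_+:2^{-k-1}<a_Q\leq2^{-k}\}$. Given $R\in\mc E_k$, $n\geq1$, and $j$, let $\mc F(R,n,j)$ consist of the $n$-th generation descendants $Q$ of $R$ in $\mc E_k$ with $\langle w_j\rangle_{1,Q}\leq2\langle w_j\rangle_{1,R}$. These cubes are disjoint, and by \eqref{eq:sparse} their total $w_j$-measure is at most $2\eta^nw_j(R)$. By H\"older's inequality,
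\[
\sum_{Q\in\mc F(R,n,j)}V_Q\leq(2\eta^n)^{\frac1m}V_R\leq2(8m)^{-n}V_R.
\]
Let $\mc P_k$ consist of the cubes of $\mc E_k$ that belong to no $\mc F(R,n,j)$. Then $\mc P_k$ is lacunary, and
\[
\sum_{Q\in\mc E_k\setminus\mc P_k}V_Q\leq2m\sum_{n=1}^\infty(8m)^{-n}\sum_{R\in\mc E_k}V_R\leq\frac12\sum_{R\in\mc E_k}V_R.
\]
Together with \eqref{eq:lacunary}, this gives $\sum_{Q\in\mc E_k}V_Q\leq2\sum_{Q\in\mc P_k}V_Q\lesssim2^{k/m}\lambda^{-1/m}$. By \eqref{eq:stop}, we conclude that
\[
\lambda^{\frac1m}v(E)\leq2\lambda^{\frac1m}\sum_{k=0}^\infty2^{-k}\sum_{Q\in\mc E_k}V_Q\lesssim\sum_{k=0}^\infty2^{-k(1-\frac1m)}.
\]
The last series converges because $m\geq2$, and the theorem follows.
\end{proof}

\end{document}
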